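\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\title{Galois invariance of semiorthogonal decompositions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:rigid}}
\newtheorem*{thmB}{Theorem \ref{thm:main}}
\newtheorem*{thmC}{Theorem \ref{thm:descent}}

\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
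\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\maketitle

\begin{abstract}
In dimension at least three, a numerically trivial automorphism or a Galois conjugation can move an exceptional object of the derived category. This phenomenon has recently been used to find threefolds on which mutations do not act transitively on full exceptional collections, and whose stability manifolds are disconnected.

We show that it does not occur on a smooth projective surface in characteristic zero which is rational, or has $p_g>0$, or has $q>0$. On such a surface every exceptional object and every semiorthogonal decomposition is invariant under all numerically trivial automorphisms, linear or not. No assumption is made on the curves of negative self-intersection. As a consequence, all semiorthogonal decompositions are defined over one explicit finite extension of the ground field.
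\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$ of characteristic zero. By a \emph{symmetry} of its derived category $\Db(X)$ we mean a functor
$$\Phi=g^*(-)\otimes L,$$
where $L$ is a numerically trivial line bundle and $g$ is an automorphism of the scheme $X$ which fixes all numerical classes. We do not ask that $g$ be $k$-linear, so Galois conjugations are included. By \cite{KaOk}, semiorthogonal decompositions are preserved by the connected group $\Aut^0(X)\ltimes\Pic^0(X)$.

Whether they are preserved by all symmetries bears on the conjecture of \cite{BP} that mutations and shifts act transitively on full exceptional collections. In \cite{CHS}, the authors observe that a functor fixing one collection fixes its whole orbit. In \cite{Nor}, the author finds a threefold with a symmetry which fixes one full exceptional collection and moves another. She deduces that the conjecture fails for this threefold, and that its stability manifold is disconnected. In \cite{OY}, Galois conjugation on the generic fibre of a family is used to obtain disconnected stability manifolds in every dimension at least three. These constructions start from orthogonal spherical objects of the same numerical class, and both papers point out that such objects exist only in odd dimension. This leaves open whether a symmetry of a surface can move an exceptional object, or a semiorthogonal decomposition, for some other reason.

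Here we answer this question for all surfaces satisfying the condition
\begin{equation}\tag{$*$}
X \text{ is rational, or } p_g(X)+q(X)>0.
\end{equation}
The main difficulty comes from curves of negative self-intersection. A rational surface can contain infinitely many of them, in complicated configurations, and the exceptional objects supported on them have not been classified. In Sections \ref{sec:curve} and \ref{sec:rigid} we avoid a classification, by showing that a rigid complex is assembled in a unique way from pieces which have only discrete invariants.

\begin{thmA}
Let $X$ be a surface and let $E\in\Db(X)$ satisfy $\Ext^1(E,E)=0$. If $X$ is rational or $\Supp E\neq X$, then $\Phi(E)\cong E$ for every symmetry $\Phi$. In particular, if $X$ satisfies $(*)$, then every exceptional object is fixed by every symmetry.
\end{thmA}

An admissible subcategory need not contain any exceptional object, as the phantom of \cite{Krah} shows. In Section \ref{sec:blowup} we attach to an admissible subcategory and a point $x$ an exceptional object on the blow-up of $X$ at $x$. In Sections \ref{sec:nef} and \ref{sec:main} we use these objects to prove our main result.

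\begin{thmB}
Let $X$ be a surface satisfying $(*)$. Then $\Phi(\CA)=\CA$ for every admissible subcategory $\CA\subseteq\Db(X)$ and every symmetry $\Phi$.
\end{thmB}

For Galois conjugations this takes the following form.

\begin{thmC}
Let $X_0$ be a surface over a field $k_0$ of characteristic zero, and suppose that $X=X_0\times_{k_0}\overline{k_0}$ satisfies $(*)$. Every admissible subcategory of $\Db(X)$ is defined over the finite extension of $k_0$ which trivializes the Galois action on $\Num(X)$. If $X_0$ is obtained from $\BP^2$ or a Hirzebruch surface by successively blowing up rational points, then every exceptional object of $\Db(X)$ is defined over $k_0$.
\end{thmC}

Results of this kind were available where a classification is known: for exceptional objects on del Pezzo surfaces \cite{KuOr} and on the second Hirzebruch surface \cite{IOU}, and for admissible subcategories of $\Db(\BP^2)$ \cite{Pir1}. In Section \ref{sec:comparison} we explain why neither $(*)$ nor the assumption on the dimension can be dropped. We do not prove that mutations act transitively on a rational surface, or that its stability manifold is connected. Our results show that no symmetry can separate two full exceptional collections on such a surface, or the components of the stability manifold which they define.

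\section{Background}
\label{sec:back}

Surfaces are smooth, projective and geometrically connected, and curves are integral. From now on $X$ is a surface over $k$, with canonical bundle $K$. Functors between derived categories are derived. A sheaf or complex $E$ is \emph{rigid} if $\Ext^1(E,E)=0$, and \emph{exceptional} if $\RHom(E,E)=k$.

\begin{defn}
A symmetry of $\Db(X)$ is a functor $\Phi=g^*(-)\otimes L$, where $L$ is a numerically trivial line bundle and $g$ is an automorphism of the scheme $X$, not necessarily over $k$, which acts trivially on the group $\Num(X)$ of divisors modulo numerical equivalence.
\end{defn}

Symmetries form a group. They preserve ranks, numerical first Chern classes and dimensions of $\Ext$ groups, and they act trivially on the numerical Grothendieck group. For a curve $C$ we have $C\cdot g(C)=C^2$. Hence $g(C)=C$ whenever $C^2<0$.

We first recall the description of complexes on a surface from \cite{IU}. An object $E\in\Db(X)$ is determined up to isomorphism by its cohomology sheaves $H^i(E)$ and the classes $e^i\in\Ext^2(H^i(E),H^{i-1}(E))$ of its two-term truncations. There is a spectral sequence
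$$E_2^{p,q}=\bigoplus_i\Ext^p(H^i(E),H^{i+q}(F))\ \Longrightarrow\ \Ext^{p+q}(E,F),$$
concentrated in $0\leq p\leq 2$. When $E=F$, the differential $d_2\colon E_2^{0,0}\to E_2^{2,-1}$ is given up to sign by $(f_i)\mapsto(f_{i-1}e^i-e^if_i)$.

\begin{lem}
\label{lem:ss}
\begin{enumerate}
\item The cohomology sheaves of a rigid complex are rigid. Two rigid complexes with isomorphic cohomology sheaves are isomorphic.
\item If $\RHom(E,F)=0$, then $\Ext^1(H^i(E),H^j(F))=0$ for all $i$ and $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The column $p=1$ survives to the limit. This gives (2) and the first claim of (1). If $E$ is rigid, then also $d_2\colon E_2^{0,0}\to E_2^{2,-1}$ is surjective. This map is the derivative at $(e^i)$ of the action of $\prod_i\Aut H^i(E)$ on the vector space $E_2^{2,-1}$. Thus the orbit of $(e^i)$ is open, and there is at most one open orbit.
\end{proof}

The first assertion of the next lemma is a form of Mukai's lemma; see \cite{Muk,KuOr,Kul}.

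\begin{lem}
\label{lem:mukai}
Let $0\to M\to E\to N\to 0$ be an exact sequence of sheaves with $E$ rigid and
$$\Hom(M,N)=\Hom(M,N\otimes K)=0.$$
Then $M$ and $N$ are rigid. If $\Phi$ is a symmetry with $\Phi(M)\cong M$ and $\Phi(N)\cong N$, then $\Phi(E)\cong E$.
\end{lem}

\begin{proof}
By Serre duality $\Ext^2(N,M)=0$. The filtration of $E$ gives a spectral sequence converging to $\Ext^*(E,E)$, whose first page has the three columns
$$\Ext^*(M,N),\qquad \Ext^*(M,M)\oplus\Ext^*(N,N),\qquad \Ext^*(N,M).$$
The differentials go to the right and raise the degree by one. Since $\Hom(M,N)=\Ext^2(N,M)=0$, both $\Ext^1(M,M)\oplus\Ext^1(N,N)$ and the cokernel of
$$\End(M)\oplus\End(N)\to\Ext^1(N,M)$$
survive to the limit, and so they vanish. The vanishing of the cokernel says that the class of $E$ has an open orbit under $\Aut M\times\Aut N$. Hence all rigid extensions of $N$ by $M$ are isomorphic, and $\Phi(E)$ is one of them.
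\end{proof}

The two vanishing conditions hold automatically when $M$ is the largest subsheaf of $E$ supported on a given closed set, or the largest subsheaf of dimension at most $d$.

We write $\Db(X)=\langle\CB,\CA\rangle$ for a semiorthogonal decomposition with $\RHom(\CA,\CB)=0$. Both components are admissible \cite{BK}. For an admissible subcategory $\CA$ we denote by $\lambda_{\CA}$ and $\rho_{\CA}$ the left and right adjoints of the inclusion. These are Fourier--Mukai functors, and semiorthogonal decompositions extend to larger ground fields compatibly with them \cite{Kuz}.

The projection of a classical generator of $\Db(X)$ is a classical generator of $\CA$. Thus an object lies in $\CA$ exactly when it is orthogonal to one fixed object, and this is an open condition in families. We also need the following standard fact; compare \cite{KaOk,Pir1}.

\begin{lem}
\label{lem:isolated}
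Suppose that $c$ is an isolated point of the support of an object of an admissible subcategory $\CA$. Then there is a neighbourhood of $c$ on which all objects of $\CA^{\perp}$ and of ${}^{\perp}\CA$ vanish.
\end{lem}

\begin{proof}
Passing to a direct summand, we find $F\in\CA$ with support $\{c\}$. Let $G$ generate $\CA^{\perp}$. The complex $F^{\vee}\otimes G$ has finite support and no hypercohomology, so it is zero. Hence $c\notin\Supp G$. The other case is the same.
\end{proof}

\section{Rigid sheaves supported on a curve}
\label{sec:curve}

A nonzero rigid sheaf $M$ has $\chi(M,M)>0$. For torsion sheaves we have $\chi(M,N)=-c_1(M)\cdot c_1(N)$. So no nonzero zero-dimensional sheaf is rigid, and by Lemma \ref{lem:mukai} no rigid sheaf contains one.

Throughout this section, $M$ is a rigid sheaf whose set-theoretic support is a curve $C$. Then $M$ is pure and $C^2<0$. The local-to-global spectral sequence gives
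\begin{equation}
\label{eq:ltg}
H^1(\sEnd(M))=0,\qquad H^0(\sExt^1(M,M))=0.
\end{equation}
In particular $\sExt^1(M,M)$ has no nonzero zero-dimensional subsheaf.

Let $I$ be the ideal sheaf of $C$, let $h$ be a local equation, and let $\eta$ be the generic point of $C$. Since $\CO_{X,\eta}$ is a discrete valuation ring, we can write
$$M_{\eta}\cong\bigoplus_{j=1}^m(\CO_{X,\eta}/h^j)^{\oplus r_j},\qquad r_m>0.$$
Let $M_{(j)}\subseteq M$ be the subsheaf annihilated by $I^j$. By purity $M_{(m)}=M$.

\begin{lem}
\label{lem:rational}
The curve $C$ is smooth and rational.
\end{lem}

\begin{proof}
Put $M'=M_{(m-1)}$ and consider the sequence
$$0\to M'\xrightarrow{\ i\ }M\xrightarrow{\ p\ }Q\to 0.$$
The sheaf $Q$ is annihilated by $I$ and embeds in $M\otimes I^{1-m}$. It is therefore a torsion-free $\CO_C$-module, of rank $r=r_m$. The natural map $\sEnd(M)\to\sEnd(Q)$ is surjective at $\eta$, so (\ref{eq:ltg}) gives $H^1(\sEnd(Q))=0$.

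We claim that $\sExt^1(Q,Q)$ is pure. We work over $R=\CO_{X,x}$ for a closed point $x\in C$. Let $\xi\in\Ext^1_R(Q,Q)$ vanish at $\eta$. As $Q$ has projective dimension one, $\xi=p\circ\zeta$ for some $\zeta\in\Ext^1_R(Q,M)$. At $\eta$ we can write $\zeta=i\circ\zeta'$ with $\zeta'\in\Ext^1(Q_\eta,M'_\eta)$. Pullback along $\CO_{X,\eta}/h^m\to\CO_{X,\eta}/h$ acts on $\Ext^1(-,M'_\eta)$ as
$$h^{m-1}\colon M'_\eta/hM'_\eta\to M'_\eta/h^mM'_\eta,$$
and this map is zero. Hence $\zeta'\circ p=0$. So $\zeta\circ p\in\Ext^1_R(M,M)$ vanishes at $\eta$, and it is zero by (\ref{eq:ltg}). It follows that $\zeta$ is the pushout of the sequence above along a homomorphism $\psi\colon M'\to M$. The image of $\psi$ is annihilated by $h^{m-1}$, so $p\circ\psi=0$. Thus $\xi=0$, which proves the claim.

The complex $Q^{\vee}\otimes Q$ is self-dual, and its two cohomology sheaves are pure of dimension one. Therefore $\sExt^1(Q,Q)\cong\sExt^1(\sEnd(Q),\CO_X)$. By Serre duality this sheaf has Euler characteristic $-\chi(\sEnd(Q))-r^2K\cdot C$. We obtain
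$$-r^2C^2=\chi(Q,Q)=2\chi(\sEnd(Q))+r^2K\cdot C.$$
By adjunction $r^2(1-p_a(C))=\chi(\sEnd(Q))=h^0(\sEnd(Q))>0$. Hence $p_a(C)=0$.
\end{proof}

The next lemma says that $M$ is quasi locally free in the sense of \cite{Dre}.

\begin{lem}
\label{lem:split}
The sheaf $M$ is Zariski locally isomorphic to $M_0=\bigoplus_j\CO_{jC}^{\oplus r_j}$.
\end{lem}

\begin{proof}
Finite modules over a Noetherian local ring are isomorphic if their completions are. So we may work over $\widehat{\CO}_{X,x}=k[[h,w]]$. The completion $\widehat M$ is a free $k[[w]]$-module, on which $h$ acts by a nilpotent matrix $N(w)$. The group $\Ext^1(\widehat M,\widehat M)$ is the cokernel of the commutator map $[-,N]$ on matrices over $k[[w]]$. It is torsion-free over $k[[w]]$ by (\ref{eq:ltg}).

Over $k((w))$ the matrix $N$ is conjugate to a constant matrix, so over this field $dN/dw$ lies in the image of $[-,N]$. By torsion-freeness, $dN/dw=[S,N]$ for a matrix $S$ over $k[[w]]$. In characteristic zero we can solve $dP/dw=SP$ with $P(0)=1$. Then $P^{-1}NP$ is constant, and its Jordan form gives the required isomorphism.
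\end{proof}

\begin{prop}
\label{prop:curve}
For every symmetry $\Phi$ we have $\Phi(M)\cong M$.
\end{prop}

\begin{proof}
For a sheaf $M$ locally isomorphic to $M_0$, the quotient
$$V_j(M)=M_{(j)}/(M_{(j-1)}+IM_{(j+1)})$$
is a vector bundle of rank $r_j$ on $C$. The induced map $\sEnd(M_0)\to\prod_j\sEnd(V_j(M_0))$ reduces the diagonal blocks modulo $I$. It is surjective, and its kernel $\mathcal J$ is a nilpotent coherent ideal.

Since $g(C)=C$, the sheaf $\Phi(M)$ is also locally isomorphic to $M_0$, and $V_j(\Phi(M))=\Phi(V_j(M))$. Bundles on $C\cong\BP^1$ split and $\Phi$ preserves degrees, so we can fix isomorphisms $V_j(\Phi(M))\cong V_j(M)$.

Cover $C$ by two affine lines $U_0$ and $U_1$, regarded as open sets of the thickening $mC$. Trivialize the $V_j(M)$ on each of them. The local isomorphisms $M_0\to M$ which induce these trivializations form a torsor under $1+\mathcal J$ on $U_a$. This group is filtered by coherent sheaves and $U_a$ is affine, so the torsor is trivial. The same holds for $\Phi(M)$. Therefore $M$ and $\Phi(M)$ are obtained by gluing $M_0|_{U_0}$ to $M_0|_{U_1}$ along automorphisms $\gamma$ and $\gamma'$ with $\gamma'-\gamma\in\mathcal J(U_0\cap U_1)$.

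As $\mathcal J$ is nilpotent, $\gamma+t(\gamma'-\gamma)$ is invertible over $k[t]$. It defines a flat family of sheaves over $\mathbb A^1$ with fibres $M$ at $t=0$ and $\Phi(M)$ at $t=1$. Since $\Ext^1(M,M)=0$, cohomology and base change extends the identity of $M$ to maps from $M$ to the nearby fibres. So $M$ is isomorphic to the general fibre. The same argument applies to the rigid sheaf $\Phi(M)$.
\end{proof}

\section{Rigid complexes}
\label{sec:rigid}

We now assemble arbitrary rigid objects from the sheaves of Section \ref{sec:curve} and from stable bundles.

\begin{lem}
\label{lem:torsion}
Let $T$ be the torsion subsheaf of a rigid sheaf on $X$. Then every component of $\Supp T$ is a smooth rational curve of negative self-intersection, and $\Phi(T)\cong T$ for every symmetry $\Phi$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:mukai} the sheaf $T$ is rigid, and hence it is pure of dimension one or zero. Let $C$ be a component of its support, and let $T_C\subseteq T$ be the largest subsheaf supported on $C$. By Lemma \ref{lem:mukai} again, $T_C$ and $T/T_C$ are rigid. The first claim follows by applying Section \ref{sec:curve} to $T_C$. The support of $T/T_C$ has fewer components than that of $T$. So the second claim follows by induction from Proposition \ref{prop:curve} and Lemma \ref{lem:mukai}.
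\end{proof}

For torsion-free sheaves we use a filtration by exceptional bundles, as in \cite{KuOr,Kul,Kar}.

\begin{lem}
\label{lem:free}
If $X$ is rational and $E$ is a rigid torsion-free sheaf, then $\Phi(E)\cong E$ for every symmetry $\Phi$.
\end{lem}

\begin{proof}
Choose an ample divisor $H$ with $K\cdot H<0$, and use Gieseker stability with respect to $H$. We argue by induction on the rank. Let $S$ be a stable subsheaf of the maximal destabilizing subsheaf of $E$, with the same reduced Hilbert polynomial. Let $M\subseteq E$ be maximal among the subsheaves which are iterated extensions of $S$, and put $N=E/M$.

The sheaf $N$ is torsion-free, and no subsheaf of $N$ has larger reduced Hilbert polynomial than $S$. A nonzero map $S\to N$ would thus be injective, contradicting the maximality of $M$. So $\Hom(M,N)=0$. Comparing slopes gives $\Hom(M,N\otimes K)=0$. By Lemma \ref{lem:mukai}, $M$ and $N$ are rigid.

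Since $\chi(M,M)>0$, we have $\chi(S,S)>0$. As $\Ext^2(S,S)=\Hom(S,S\otimes K)^*=0$, the sheaf $S$ is exceptional and $M$ is a direct sum of copies of $S$. Now $\Phi(S)$ is stable and has the numerical class of $S$. Therefore $\chi(S,\Phi(S))=1$ and $\Ext^2(S,\Phi(S))=0$. This gives a nonzero map $S\to\Phi(S)$, which is an isomorphism by stability. Hence $\Phi(M)\cong M$. By induction $\Phi(N)\cong N$, and we conclude by Lemma \ref{lem:mukai}.
\end{proof}

\begin{thm}
\label{thm:rigid}
Let $X$ be a surface and let $E\in\Db(X)$ satisfy $\Ext^1(E,E)=0$. If $X$ is rational or $\Supp E\neq X$, then $\Phi(E)\cong E$ for every symmetry $\Phi$. In particular, if $X$ satisfies $(*)$, then every exceptional object is fixed by every symmetry.
\end{thm}

\begin{proof}
Each $H^i(E)$ is rigid by Lemma \ref{lem:ss}. Apply Lemma \ref{lem:mukai} to its torsion subsheaf. Together with Lemmas \ref{lem:torsion} and \ref{lem:free}, this gives $\Phi(H^i(E))\cong H^i(E)$. Then $\Phi(E)\cong E$ by Lemma \ref{lem:ss}.

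It remains to check that an exceptional object $E$ has proper support when $p_g+q>0$. If $q>0$, a sheaf of positive rank is not rigid, since its trace map onto $H^1(\CO_X)$ is surjective. If $p_g>0$, we use $\Hom(E,E\otimes K)=\Ext^2(E,E)^*=0$. This shows that a nonzero section of $K$ annihilates every $H^i(E)$.
\end{proof}

\section{Construction of an exceptional object from a decomposition}
\label{sec:blowup}

Let $\Db(X)=\langle\CB,\CA\rangle$. As in \cite{KaOk,Pir1}, we study the decomposition through the triangles
$$A_x\to\CO_x\to B_x,\qquad A_x=\rho_{\CA}(\CO_x),\quad B_x=\lambda_{\CB}(\CO_x),$$
for closed points $x\in X$. The objects $A_x$ and $B_x$ need not be rigid, but we can recover both from a rigid object on a blow-up.

Let $\pi\colon\widetilde X\to X$ be the blow-up at $x$, with exceptional curve $e$. Since $\pi_*\CO_e=\CO_x$, the map $A_x\to\CO_x$ corresponds to a map $\pi^*A_x\to\CO_e$. Define $E_x$ by the triangle
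$$\pi^*A_x\to\CO_e\to E_x.$$
This is the mutation of $\CO_e$ through $\pi^*\CA$ in the blow-up decomposition of \cite{Orl}. Using $\pi_*\CO_{\widetilde X}(e)=\CO_X$ and $\pi_*\CO_e(-1)=0$, we find
\begin{equation}
\label{eq:recover}
\pi_*E_x\cong B_x,\qquad \pi_*(E_x(e))\cong A_x[1].
\end{equation}

\begin{lem}
\label{lem:exc}
The object $E_x$ is exceptional.
\end{lem}

\begin{proof}
We have $\RHom(\pi^*A_x,E_x)=\RHom(A_x,B_x)=0$. By Serre duality and $\pi_*\CO_e(-1)=0$, we also have $\RHom(\CO_e,\pi^*A_x)=0$. Hence $\RHom(E_x,E_x)\cong\RHom(\CO_e,E_x)\cong\RHom(\CO_e,\CO_e)=k$.
\end{proof}

\begin{lem}
\label{lem:notorsion}
Let $\CC$ be an admissible subcategory, and let $C$ be a curve which is not singular at $x$. Suppose that a cohomology sheaf of $\lambda_{\CC}(\CO_x)$ or $\rho_{\CC}(\CO_x)$ has nonzero torsion at the generic point of $C$. Then $C\cong\BP^1$ and $C^2\leq 0$.
\end{lem}

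\begin{proof}
The object in question is $A_x$ or $B_x$ for a suitable decomposition. Away from $x$ it agrees with $E_x$ up to shift. By Lemmas \ref{lem:exc}, \ref{lem:ss} and \ref{lem:torsion}, the strict transform of $C$ is a smooth rational curve of negative self-intersection. It is isomorphic to $C$, and its self-intersection is $C^2$ or $C^2-1$.
\end{proof}

\begin{lem}
\label{lem:fixed}
Suppose that $X$ satisfies $(*)$, and let $\Phi=g^*(-)\otimes L$ be a symmetry with $g(x)=x$. Then $\Phi(A_x)\cong A_x$.
\end{lem}

\begin{proof}
The automorphism $g$ lifts to an automorphism $\tilde g$ of $\widetilde X$ which preserves $e$. So $\tilde g^*(-)\otimes\pi^*L$ is a symmetry of $\Db(\widetilde X)$. The surface $\widetilde X$ satisfies $(*)$, so this symmetry fixes $E_x$ by Theorem \ref{thm:rigid}. Now apply (\ref{eq:recover}).
\end{proof}

Of course $g$ may have no fixed points. We obtain some by extending the ground field.

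\begin{prop}
\label{prop:locus}
Suppose that $X$ satisfies $(*)$. Let $\CA$ be an admissible subcategory and let $\Phi$ be a symmetry with $\CA\not\subseteq\Phi(\CA)$. Then the set
$$Z=\{x\in X \mid \rho_{\CA}(\CO_x)\notin\Phi(\CA)\}$$
is the support of an object of $\CA$, and it is a nonempty finite union of curves of non-negative self-intersection.
\end{prop}

\begin{proof}
Let $P$ be a classical generator of ${}^{\perp}\Phi(\CA)$, and put $F=\lambda_{\CA}(P)$. For $A\in\CA$ we have $\RHom(F,A)=\RHom(P,A)$, and this vanishes exactly when $A\in\Phi(\CA)$. Thus $F\neq 0$. Moreover $\RHom(F,\CO_x)=\RHom(F,A_x)$, so $Z=\Supp F$. This description of the support remains valid after any extension of the ground field.

Let $Y\subseteq X$ be an integral closed subscheme with $g(Y)=Y$, and let $k'$ be an algebraic closure of $k(Y)$. The automorphism of $\operatorname{Spec}k(Y)$ induced by $g$ lifts to an automorphism $\tau$ of $\operatorname{Spec}k'$. Then $g'=g\times\tau$ is an automorphism of $X_{k'}$, and it fixes the closed point $x$ given by $\operatorname{Spec}k'\to Y\subseteq X$. Since $\Num(X_{k'})=\Num(X)$, the functor $\Phi'=g'^*(-)\otimes L_{k'}$ is a symmetry. It takes $\CA_{k'}$ to $\Phi(\CA)_{k'}$. Lemma \ref{lem:fixed} gives $A_x\cong\Phi'(A_x)\in\Phi(\CA)_{k'}$. So $x\notin\Supp F_{k'}$, which means that $Y\not\subseteq Z$. We can take for $Y$ the surface $X$, or any curve of negative self-intersection.

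It remains to rule out an isolated point $c$ of $Z$. By Lemma \ref{lem:isolated} we would have $A_x=\CO_x$ for all $x$ near $c$. Then $Z$ agrees with $\Supp P$ near $c$, so $c$ is isolated in $\Supp P$. By Lemma \ref{lem:isolated} again, all objects of $\Phi(\CA)$ vanish on a neighbourhood of $c$. This is impossible, since $\CO_x\in\Phi(\CA)$ for all $x\neq c$ near $c$.
\end{proof}

\section{Objects supported on curves of non-negative self-intersection}
\label{sec:nef}

In this section $X$ is any surface. We determine when both components of a decomposition can contain objects of the kind produced by Proposition \ref{prop:locus}.

For $G\in\Db(X)$, let $d_G(x)$ be the total dimension of the cohomology of the derived fibre of $G$ at $x$. This function is upper semicontinuous, and its minimum is the sum of the ranks of the sheaves $H^i(G)$. If the minimum is attained at $x$, then the minimal free complex representing $G$ at $x$ has zero differentials. In this case all $H^i(G)$ are locally free near $x$.

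\begin{lem}
\label{lem:locfree}
Let $\CC$ be an admissible subcategory. Suppose that $\CC^{\perp}$ or ${}^{\perp}\CC$ contains an object $F$ with one-dimensional support. Suppose that this support contains a curve $C$ with $p_a(C)>0$ or $C^2>0$. Then for general $y\in X$, the cohomology sheaves of $\lambda_{\CC}(\CO_y)$ and $\rho_{\CC}(\CO_y)$ are locally free near $y$.
\end{lem}

\begin{proof}
Complexes over a discrete valuation ring split. So we can choose a smooth point $c\in C$ near which $F$ is a nonzero direct sum of shifts of sheaves $\CO_{jC}$. Fix one $j\geq 1$ which occurs.

Let $G\in\CC$ be an object whose cohomology sheaves have no torsion at the generic point of $C$, and put $r=\min d_G$. We claim that $d_G(c)=r$. Suppose that $F\in{}^{\perp}\CC$. Then $F^{\vee}\otimes G$ is supported in dimension one and has no hypercohomology. Hence its cohomology sheaves have no sections, and so they have no nonzero zero-dimensional subsheaves.

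Write $\widehat{\CO}_{X,c}=k[[h,w]]$, where $h$ is an equation of $C$, and let $\widehat G$ be the completion of $G$. By the previous paragraph, the cohomology of $\widehat G\otimes k[[h,w]]/(h^j)$ is free over $k[[w]]$. By the assumption on $G$ its total rank is $jr$. Therefore the cohomology of $\widehat G\otimes k[[h,w]]/(h^j,w)$ has dimension $jr$.

On the other hand, $\widehat G\otimes k[[h,w]]/(w)$ is a direct sum of shifts of cyclic $k[[h]]$-modules. By semicontinuity at least $r$ of these are free. After tensoring with $k[[h]]/(h^j)$, each free summand contributes $j$ to the dimension, and each torsion summand contributes a positive amount. So there are exactly $r$ summands, all free, and $d_G(c)=r$. If $F\in\CC^{\perp}$, we apply the same argument to $G^{\vee}\otimes F$ and use $d_{G^{\vee}}=d_G$. This proves the claim.

Now put $L_y=\lambda_{\CC}(\CO_y)$ and $R_z=\rho_{\CC}(\CO_z)$. By adjunction,
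$$\RHom(L_y,\CO_z)\cong\RHom(L_y,R_z)\cong\RHom(\CO_y,R_z).$$
So we may define $d(y,z)=d_{L_y}(z)=d_{R_z}(y)$. As $\lambda_{\CC}$ is a Fourier--Mukai functor, $d$ is upper semicontinuous on $X\times X$. Let $d_0$ be its minimum.

For general $z\notin C$ we have $d(c,z)=\min d(c,-)$ and $\min d(-,z)=d_0$. By Lemma \ref{lem:notorsion}, the claim applies to both $L_c$ and $R_z$. It gives
$$d(c,c)=d(c,z)=d_0.$$
By semicontinuity $d(y,y)=d_0$ for general $y$, and the lemma follows.
\end{proof}

By a \emph{ruling} of $X$ we mean a morphism to a smooth curve whose general fibre is $\BP^1$. A smooth rational curve with $C^2=0$ is a fibre of a ruling \cite[Proposition V.4.3]{BHPV}. A curve of non-negative self-intersection which is contracted by a ruling is a smooth fibre.

\begin{prop}
\label{prop:ruling}
Let $\Db(X)=\langle\CB,\CA\rangle$. Suppose that the supports of $F\in\CA$ and $G\in\CB$ are nonempty finite unions of curves of non-negative self-intersection. Then these curves are smooth fibres of a single ruling. Moreover, there is an integer $a$ such that $\CO_C(a)\in\CA$ and $\CO_C(a-1)\in\CB$ for every smooth fibre $C$.
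\end{prop}

\begin{proof}
By Lemma \ref{lem:ss},
$$-c_1(H^i(F))\cdot c_1(H^j(G))=\chi(H^i(F),H^j(G))\geq 0$$
for all $i$ and $j$. All the curves involved are nef. Hence $C\cdot C'=0$ whenever $C\subseteq\Supp F$ and $C'\subseteq\Supp G$.

Suppose that none of these curves is a smooth rational curve of square zero. Then Lemma \ref{lem:locfree} applies to both $\CA$ and $\CB$. So for general $y$, the cohomology sheaves of $A_y$ and $B_y$ are locally free near $y$. The last map in the exact sequence
$$0\to H^{-1}(B_y)\to H^0(A_y)\to\CO_y\to H^0(B_y)$$
is then zero, and $\CO_y$ has projective dimension at most one. This is impossible on a surface. Thus one of the curves is a fibre of a ruling. The equations $C\cdot C'=0$ now show that all of them are smooth fibres of this ruling.

Suppose that an object $N$ of an admissible subcategory has a smooth fibre $C$ as a connected component of its support. Passing to a summand, we may assume that $\Supp N=C$. Since $\CO_X(-C)$ is trivial near $C$, the cone $N\otimes\CO_C$ of $N(-C)\to N$ lies in the subcategory. It is the pushforward of a complex on $\BP^1$ with full support, so it has a shifted line bundle as a summand. Thus the subcategory contains $\CO_C(n)$ for some $n$. By openness it contains $\CO_{C_t}(n)$ for the general fibre $C_t$ as well.

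Applying this to $F$ and $G$, we find $a$ and $b$ with $\CO_{C_t}(a)\in\CA$ and $\CO_{C_t}(b)\in\CB$ for general $t$. Semiorthogonality forces $b=a-1$, so both integers are unique. In particular both components have full support. By Lemma \ref{lem:isolated}, neither contains a nonzero object with finite support.

Now let $C$ be any smooth fibre and let $x\in C$. For general $t$, semiorthogonality shows that $A_x|_{C_t}$ is a sum of shifts of $\CO(a)$, and that $B_x|_{C_t}$ is a sum of shifts of $\CO(a-1)$. Since $x\notin C_t$, these restrictions agree up to shift, so both vanish. Hence $A_x$ and $B_x$ are supported on finitely many fibres.

Their summands supported on $C$ still form a triangle with $\CO_x$. If one of these summands had finite or empty support, so would the other, and then both would be zero. This is impossible, so both have support $C$. The argument above now gives line bundles on $C$ in $\CA$ and in $\CB$. By uniqueness their degrees are $a$ and $a-1$.
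\end{proof}

\section{Invariance and descent}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $X$ be a surface satisfying $(*)$. Then $\Phi(\CA)=\CA$ for every admissible subcategory $\CA\subseteq\Db(X)$ and every symmetry $\Phi$.
\end{thm}

\begin{proof}
Since $\Phi^{-1}$ is also a symmetry, it is enough to show that $\CA\subseteq\Phi(\CA)$. Suppose not, and let $\CB=\CA^{\perp}$. Taking orthogonals gives $\CB\not\subseteq\Phi^{-1}(\CB)$. Proposition \ref{prop:locus}, applied to $(\CA,\Phi)$ and to $(\CB,\Phi^{-1})$, gives objects $F\in\CA$ and $G\in\CB$ satisfying the hypotheses of Proposition \ref{prop:ruling}.

Let $x\in\Supp F$, so that $A_x\notin\Phi(\CA)$. By Proposition \ref{prop:ruling}, the point $x$ lies on a smooth fibre $C$ of a ruling. The triangle
$$\CO_C(a)\to\CO_x\to\CO_C(a-1)[1]$$
shows that $A_x\cong\CO_C(a)$. The curve $g(C)$ is numerically equivalent to $C$, so it is also a smooth fibre of this ruling. Hence $\CO_{g(C)}(a)\in\CA$. But then $A_x\cong\Phi(\CO_{g(C)}(a))\in\Phi(\CA)$, a contradiction.
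\end{proof}

\begin{thm}
\label{thm:descent}
Let $X_0$ be a surface over a field $k_0$ of characteristic zero, and suppose that $X=X_0\times_{k_0}\overline{k_0}$ satisfies $(*)$. Every admissible subcategory of $\Db(X)$ is defined over the finite extension of $k_0$ which trivializes the Galois action on $\Num(X)$. If $X_0$ is obtained from $\BP^2$ or a Hirzebruch surface by successively blowing up rational points, then every exceptional object of $\Db(X)$ is defined over $k_0$.
\end{thm}

\begin{proof}
Write $k=\overline{k_0}$. We may assume that the Galois group acts trivially on $\Num(X)$, so that it acts by symmetries. Any $P\in\Db(X)$ is defined over a finite Galois extension of $k_0$. Pushing a model of $P$ forward to $X_0$ gives an object $N$ such that $N_k$ is a direct sum of conjugates of $P$, one of which is $P$.

Let $\Db(X)=\langle\CB,\CA\rangle$, and apply this to generators of $\CA$ and $\CB$. By Theorem \ref{thm:main}, we obtain objects $N$ and $N'$ on $X_0$ whose base changes generate $\CA$ and $\CB$. Then $\RHom(N,N')=0$. A complex of quasicoherent sheaves which is right orthogonal to $N\oplus N'$ vanishes after base change, so it is zero. Hence $N\oplus N'$ is a classical generator of $\Db(X_0)$ \cite{BVdB}. The thick subcategories generated by $N'$ and $N$ therefore form a semiorthogonal decomposition, whose base change is $\langle\CB,\CA\rangle$.

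For the second claim, let $E$ be exceptional. By Theorem \ref{thm:rigid}, the same construction gives $N$ with $N_k\cong E^{\oplus r}$. Then $\End(N)$ is a central simple algebra of dimension $r^2$. After replacing $N$ by an indecomposable summand, we may assume that it is a division algebra. For $F\in\Db(X_0)$ each $\Ext^i(F,N)$ is a vector space over it, so $r$ divides $\chi(F_k,E)$. By the projective bundle and blow-up formulas, the classes $[F_k]$ generate $K_0(X)$. Thus $r$ divides $\chi(E,E)=1$.
\end{proof}

For example, all exceptional objects and all semiorthogonal decompositions on a toric surface over $\overline{\mathbb Q}$ are defined over $\mathbb Q$.

\section{Comparison with the examples of \cite{Nor}}
\label{sec:comparison}

In this section $k=\mathbb C$. The weak Fano threefold of \cite{Nor} is the blow-up of $\BP^3$ along a rational sextic curve. It has a numerically trivial involution which moves an exceptional object. So Theorems \ref{thm:rigid} and \ref{thm:main} are false for rational threefolds.

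Condition $(*)$ is needed as well. If $p_g=q=0$, then every line bundle is exceptional. If such a surface carries a nontrivial torsion line bundle $L$, then the symmetry $-\otimes L$ moves $\langle\CO_X\rangle$. It does not help to restrict to automorphisms. By \cite{MN}, some Enriques surfaces have an automorphism which is trivial on $\Num(X)$ but not on $\Pic(X)$.

In \cite{Nor}, two components of the space $\Stab(X)$ of numerical stability conditions are shown to be distinct by exhibiting a symmetry which fixes one of them pointwise and not the other. For the weak Fano threefold, both components contain stability conditions whose hearts have finite length. This cannot happen on a rational surface.

\begin{cor}
Let $X$ be a rational surface, and let $\Sigma$ be a connected component of $\Stab(X)$ containing a stability condition $\sigma$ whose heart has finite length. Then every symmetry fixes $\Sigma$ pointwise.
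\end{cor}

\begin{proof}
By \cite{HP}, $\Db(X)$ is the derived category of a finite-dimensional algebra of finite global dimension. By \cite{KY}, every bounded t-structure on such a category whose heart has finite length has aisle $\{F\mid\Ext^{>0}(T,F)=0\}$ for a silting object $T$. A silting object satisfies $\Ext^{>0}(T,T)=0$, so $\Phi(T)\cong T$ by Theorem \ref{thm:rigid}. Hence $\Phi$ fixes the heart of $\sigma$. It also fixes all numerical central charges, so it fixes $\sigma$.

We finish as in \cite[Lemma 2.1]{Nor}. The central charge map is locally injective and invariant under $\Phi$. So the fixed locus of $\Phi$ in $\Sigma$ is open and closed, and it contains $\sigma$.
\end{proof}

\end{document}
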